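\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\vep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{\it #1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

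\begin{document}

\title[Failure of regularization for the homogeneous Boltzmann equation]{Failure of regularization for the spatially homogeneous non-cutoff Boltzmann equation with very soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spatially homogeneous Boltzmann equation without cutoff does not regularize data with polynomial tails when $-1<\gamma+2s<0$, not even near a single velocity. (i) For generic $C^\infty$ data near a Maxwellian in a weighted Sobolev space of arbitrarily high order, the solution is nowhere smooth at almost every positive time. (ii) If $s$ is small compared with $|\gamma|$, there is a $C^\infty$ datum with finite mass, energy and entropy for which every weak solution is unbounded on every ball at every positive time. The linearized equation and the Landau--Coulomb equation are both known to smooth data with polynomial tails. The obstruction here is a nonlinear one: two fast particles can collide so that one of them stops, and such collisions carry undamped fine structure from infinity to bounded velocities.
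\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The spatially homogeneous Boltzmann equation for a velocity distribution $f(t,v)\ge0$, $v\in\R^3$, reads
\begin{equation}\label{B}
\pa_tf=Q(f,f),\qquad f|_{t=0}=f_0 .
\end{equation}
Mass and energy are conserved and the entropy decreases. These bounds suffice to make $Q(f,\cdot)$ as coercive as a fractional Laplacian on bounded sets \cite{ADVW}. One therefore expects solutions to be smooth for $t>0$, at least locally in $v$. The known results in this direction are of three kinds.

\smallskip
\noindent\underline{(i).} {\it All moments finite.} The $C^\infty$ smoothing theorems of \cite{DW,CH,AMUXY,IS,HST} use decay of every polynomial order. For soft potentials this decay has to be assumed initially. Blow-up from bounded, rapidly decaying data is excluded for the physical kernels in \cite{ISV}.

\smallskip
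\noindent\underline{(ii).} {\it Finitely many moments.} A weight $\lr v^\ell$ yields a number of derivatives proportional to $\ell$. See \cite[Proposition 1.3]{HJ} and \cite{DGJ}, and also \cite{HST}.

\smallskip
\noindent\underline{(iii).} {\it Mass, energy and entropy only.} These control the $L^\infty$ norm at positive times if $\ga+2s>0$ \cite{S}. The very soft case $\ga+2s<0$ was left open, see \cite{IS2,GIS}.

\smallskip
We prove that for very soft potentials the restriction in (ii) is a real one, even for local regularity, and that the conclusion of (iii) can fail on every ball.

\subsection{Collision kernel and solutions}
The collision operator is
\[
Q(g,h)(v)=\int_{\R^3}\int_{\Sp}B(v-v_*,\sigma)(g'_*h'-g_*h)\,d\sigma dv_*,
\]
where $h=h(v)$, $g_*=g(v_*)$, $h'=h(v')$, $g'_*=g(v'_*)$ and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
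Let $\theta$ be the angle between $v-v_*$ and $\sigma$. The point $v'$ lies on the sphere with diameter $[v,v_*]$, and
\begin{equation}\label{geo}
(v-v')\cdot(v_*-v')=0,\quad |v'-v|=|v-v_*|\sin\tfrac\theta2,\quad |v'-v_*|=|v-v_*|\cos\tfrac\theta2 .
\end{equation}
Throughout the paper we assume:
\begin{itemize}
\item[$\mathbf{(A1)}$] $B=|v-v_*|^\ga b(\cos\theta)$, where $b$ is measurable and vanishes for $\theta>\pi/2$.
\item[$\mathbf{(A2)}$] There are $s\in(0,1)$ and $c_b>0$ such that $\beta(\theta):=\sin\theta\,b(\cos\theta)$ satisfies $c_b\theta^{-1-2s}\le\beta(\theta)\le c_b^{-1}\theta^{-1-2s}$ on $(0,\pi/2]$.
\item[$\mathbf{(A3)}$] $\ka:=-(\ga+2s)\in(0,1)$.
\end{itemize}
The support condition in $\mathbf{(A1)}$ is the usual symmetrization. These are the kernels of \cite[Theorems 1.1 and 1.2]{HJ}. They include all very soft inverse power laws, that is, repulsive forces of exponent between $2$ and $3$.

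\begin{defi}[Strong solutions]
Let $Y:=W^{2,1}(\R^3)\cap W^{2,\infty}(\R^3)$. A strong solution is a nonnegative $f\in L^\infty_{loc}([0,\infty);Y)$ such that $f(t)=f_0+\int_0^tQ(f,f)\,dt'$ in $L^1$ for all $t\ge0$.
\end{defi}

Strong solutions are unique by Lemma \ref{stab}. Weak solutions will only be needed when $s<1/2$, in which case $\ga>-2$. The points $v,v',v_*,v'_*$ form a rectangle, so that for $s<1/2$
\begin{equation}\label{Aphi}
\cA\phi(v,v_*):=\int_{\Sp}B\,(\phi'+\phi'_*-\phi-\phi_*)\,d\sigma
\quad\text{satisfies}\quad
|\cA\phi|\le C|v-v_*|^{\ga+2}\sup_{\mathbb B}|\nabla^2\phi|,
\end{equation}
where $\mathbb B$ is the closed ball with diameter $[v,v_*]$.

\begin{defi}[Weak solutions]
Let $s<1/2$. A weak solution is a family of nonnegative functions $f(t)$, $t\ge0$, with constant mass and bounded energy and entropy, such that for all $t\ge0$ and $\phi\in C^2_c(\R^3)$,
\begin{equation}\label{weak}
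\int_{\R^3}f(t)\phi\,dv=\int_{\R^3}f_0\phi\,dv+\frac12\int_0^t\int_{\R^6}ff_*\,\cA\phi\,dvdv_*dt' .
\end{equation}
\end{defi}

Weak solutions exist for all data with finite mass, energy and entropy \cite{V}. By \eqref{Aphi} and dominated convergence, \eqref{weak} extends to $\phi\in C^2\cap W^{2,\infty}$.

\subsection{Basic notation and function spaces}
We write $\lr v=(1+|v|^2)^{1/2}$, $\|f\|_{L^p_\ell}=\|\lr v^\ell f\|_{L^p}$ and $\|f\|_{H^k_\ell}=\|\lr D^k\lr v^\ell f\|_{L^2}$. Note that $H^4_2\subset Y$ and $W^{6,1}\subset Y$. The pairing $(g,h)=\int gh\,dv$ is bilinear, also for complex functions. We denote the open ball with centre $a$ and radius $r$ by $\cB(a,r)$, the canonical basis by $e_1,e_2,e_3$, and the standard Maxwellian by $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. Implicit constants never depend on the large parameter $R$ used below.

\subsection{Purpose and related topics}
He and Ji \cite{HJ} considered the inhomogeneous equation and the conjecture that bounds on the macroscopic quantities force $C^\infty$ smoothing for data with only polynomial decay. They proved that high Sobolev norms can stay infinite, and that the Leibniz rule for $Q$ can break down, also for homogeneous solutions. Those norms involve all of $\R^3_v$, so their divergence is compatible with local smoothness.

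For homogeneous solutions the macroscopic bounds hold automatically, and the question takes its simplest form.

\smallskip
\noindent{\bf Question.} {\it Does a solution of \eqref{B} with a polynomial tail become smooth, or at least locally bounded?}
\smallskip

The two closest models suggest that it does. The linearized Boltzmann equation gives $C^\infty$ smoothing of homogeneous data with polynomial tails \cite[Theorem 1.3]{HJ}. So does the nonlinear Landau--Coulomb equation, by the work of He, Ji and Luo \cite{HJL}. In both cases the proof lets the derivatives grow at infinity. For \eqref{B}, the recent estimates of Dong, Guo and Ji \cite{DGJ} stop after finitely many derivatives.

\subsection{Informal analysis of two fast beams}
This subsection is only motivation. As observed in \cite{HJ}, an oscillation of frequency $N$ located at $|v|\sim R$ is damped at a rate of at most $R^{-\ka}N^{2s}$. It therefore survives if $N\ll R^{\ka/2s}$.

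Place two beams of mass $m$ at $v_0+Re_1$ and $v_0+3Re_2$. The sphere having these points as a diameter passes through $v_0$. Collisions between the beams thus feed a neighbourhood of $v_0$, at the rate $m^2R^{\ga-2}$. This source inherits the fine structure of the beams. The diffusion near $v_0$ reduces the response to a persistent source only by a factor $N^{-2s}$. If $m$ and $N$ are powers of $R$, the solution acquires near $v_0$ a component of frequency $N$ whose size is a power of $N$. Letting $R\to\infty$ along a sequence destroys smoothness.

The linearized equation contains no collisions between two fast particles, and the Landau equation contains no long jumps. This is why neither sees the effect.

\subsection{Main results}
We first fix a class of solutions. The following statement is a routine consequence of the existence theorem of Cao, He and Ji \cite{CHJ}, and is proved in the Appendix.

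\begin{prop}\label{global}
There is $\vep_0>0$ with the following property. If $f_0\ge0$, $f_0\in H^{10}_{68}$ and $\|f_0-\mu\|_{L^2_{48}}\le\vep_0$, then \eqref{B} has a global strong solution. For $n\in\N$, $q\ge48$ and $T>0$, its norm in $L^\infty([0,T];H^n_q)$ is bounded in terms of $n$, $q$, $T$ and $\|f_0\|_{H^n_{q+2n}}$.
\end{prop}

Given an integer $k\ge10$ and a real number $\ell\ge70$, set
\[
\cU:=\big\{f_0\in H^k_\ell\cap C^\infty(\R^3):\ f_0\ge0,\ \|f_0-\mu\|_{H^k_\ell}\le\vep_0\big\}.
\]
We give $\cU$ the topology of convergence in $H^k_\ell$ together with locally uniform convergence of all derivatives. It is completely metrizable.

\begin{thm}[Loss of smoothness]\label{T1}
Let $\fa:=\max\{1,2s/\ka\}$ and let $K\ge4k+(4\ell+10)\fa$ be an integer. For all $f_0$ in a dense $G_\de$ subset of $\cU$, the strong solution has the following property: for almost every $t>0$,
\[
f(t)\notin W^{K,\infty}(\cB)\qquad\text{for every ball }\cB\subset\R^3 .
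\]
In particular, $f$ is of class $C^K$ on no nonempty open subset of $(0,\infty)\times\R^3$.
\end{thm}

\begin{thm}[Loss of local boundedness]\label{T2}
Let $\ell\ge2$ and $p\in(3,\infty]$ satisfy
\begin{equation}\label{cond}
\Big(1-2s-\frac3p\Big)\ka>2s\,(2\ell+2+|\ga|).
\end{equation}
For every $\vep>0$ there is a positive $f_0\in C^\infty(\R^3)$ with finite entropy and $\|f_0-\mu\|_{L^1_\ell}\le\vep$, such that every weak solution of \eqref{B} satisfies
\[
\|f(t)\|_{L^p(\cB)}=+\infty\qquad\text{for every }t>0\text{ and every ball }\cB\subset\R^3 .
\]
\end{thm}

We add some comments.

\smallskip
\noindent$\bullet$ {\it Comment on Theorem \ref{T1}.}

\noindent\underline{(i).} The data are $C^\infty$, so the equation fails even to preserve smoothness. Since $k$ and $\ell$ are arbitrary, no finite amount of decay and global regularity can replace rapid decay in the smoothing theorems.

\noindent\underline{(ii).} The threshold $K$ grows linearly in $\ell$. By \cite[Proposition 1.3]{HJ}, this is the correct order of growth.

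\noindent\underline{(iii).} Homogeneous solutions also solve the equation on the torus. Hence \cite[Conjecture 1.1]{HJ} fails under $\mathbf{(A3)}$ for a reason that does not involve transport.

\smallskip
\noindent$\bullet$ {\it Comment on Theorem \ref{T2}.}

\noindent\underline{(i).} Condition \eqref{cond} forces $s<1/2$. For any $\ga\in[-1,0)$, $\ell\ge2$ and $p>3$, it holds when $s$ is small enough. One example is $\ga=-1$, $s=1/20$, $\ell=2$, $p=\infty$.

\noindent\underline{(ii).} In this range the bound of \cite{S} has no analogue, even a local one (Remark \ref{apriori}), and every positive time is singular. The partial regularity theorem of Golse, Imbert and Silvestre \cite{GIS} concerns $\ga\ge-4s$, which \eqref{cond} excludes.

\smallskip
\noindent$\bullet$ {\it Comment on what is not proved.} We do not treat $\ga+2s\ge0$, and we do not claim that the constants in $K$ or in \eqref{cond} are optimal. Theorem \ref{T2} does not cover inverse power laws. Its datum is unbounded at infinity, so it is not a blow-up result for bounded data.

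\smallskip
\noindent$\bullet$ {\it Comment on the method.} The frequency $R^{\ka/2s}$ comes from \cite{HJ}, where a uniform boundedness argument is also used to produce data. The changes of variables in Section \ref{S2} are those of \cite{ADVW}. The smoothing property of the gain term goes back to Lions \cite{L}, and $L^1$ stability without cutoff to Desvillettes and Mouhot \cite{DM}. Detecting bad behaviour in the quadratic term of the solution map is a standard idea for dispersive equations, see \cite{BT}. The new ingredients are the two-beam interaction and the arguments that isolate it in the full nonlinear solution.

\subsection{Organization of the paper}
Section \ref{S2} contains the estimates for the collision operator. Theorem \ref{T1} is proved in Section \ref{S3} and Theorem \ref{T2} in Section \ref{S4}. The Appendix contains the proof of Proposition \ref{global}.

\section{Estimates for the collision operator and their applications}\label{S2}

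\subsection{Representation formulas and $L^1$ estimates}
For $z\ne0$ and $\tau\ge0$, let $A_\tau h(v,z)$ be the mean of $h(v+\tau y)$ over the circle $\{y\perp z,\ |y|=|z|\}$. The point $z+\tau y$ has length $\sqrt{1+\tau^2}\,|z|$ and makes a fixed angle with $z$. Polar coordinates centred at $v_*$ therefore give, for $\Phi,h\ge0$,
\begin{equation}\label{polar}
\int\Phi(|v-v_*|)A_\tau h(v,v-v_*)\,dv=(1+\tau^2)^{-\frac32}\int\Phi\Big(\frac{|v-v_*|}{\sqrt{1+\tau^2}}\Big)h(v)\,dv .
\end{equation}

In integrals over $\theta$ we put $\tau=\tan\frac\theta2\in(0,1]$ and $J=\cos^{-3-\ga}\frac\theta2$. The regular change of variables of \cite{ADVW} gives $Q(g,h)(v)=\int g(v_*)Lh(v,v_*)\,dv_*$, where
\begin{equation}\label{rep1}
Lh(v,v_*):=2\pi|z|^\ga\int_0^{\pi/2}\beta(\theta)\big[JA_\tau h(v,z)-h(v)\big]d\theta,\qquad z=v-v_* .
\end{equation}
On an open set where $h$ vanishes there is no loss term, and the singular change of variables gives
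\begin{equation}\label{rep2}
Q(g,h)(v)=2\pi\int h(u)|v-u|^\ga\int_0^{\pi/2}\frac{\beta(\theta)}{\sin^{3+\ga}\frac\theta2}\,A_{1/\tau}g(v,v-u)\,d\theta du .
\end{equation}
Let $Q^\vep$ be the operator restricted to $\theta\ge\vep$.

\begin{lem}\label{L1}
Let $W(z):=|z|^\ga\lr z^{2s}$ and $\lambda\ge1$. Then
\begin{equation}\label{L1a}
\|Q(g,h)\|_{L^1}\ls\int_{\R^6}|g_*|\,W(v-v_*)\big(\lambda^{2s}|h|+\lambda^{2s-2}|\nabla^2h|\big)\,dvdv_*,
\end{equation}
and $Q^\vep(g,h)\to Q(g,h)$ in $L^1$ whenever the right-hand side is finite. In particular,
\begin{equation}\label{L1b}
\|Q(g,h)\|_{L^1}\ls\min\big\{\|g\|_{L^1}\|h\|_Y,\ \|g\|_Y\|h\|_{W^{2,1}}\big\}.
\end{equation}
\end{lem}

\begin{proof}
Fix $v_*$ and split the integral in \eqref{rep1} at $\tau=(\lambda\lr z)^{-1}$. For larger $\tau$ the integral of $\beta$ is $O(\lambda^{2s}\lr z^{2s})$. By \eqref{polar}, the gain and the loss each contribute $O(\lambda^{2s}\int W|h|\,dv)$ to the $L^1_v$ norm.

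For smaller $\tau$, write $JA_\tau h-h=(J-1)h+J(A_\tau h-h)$. We have $|J-1|\ls\theta^2$. Since $y$ has mean zero,
\[
|A_\tau h-h|\le\tau^2|z|^2\int_0^1A_{t\tau}|\nabla^2h|\,dt .
\]
We apply \eqref{polar} again and use
\[
|z|^{\ga+2}\int_{\tau\le2(\lambda\lr z)^{-1}}\beta\,\tau^2d\theta\ls\lambda^{2s-2}W(z).
\]
This proves \eqref{L1a}, and dominated convergence gives the limit. Finally, \eqref{L1b} holds because $W\in L^1+L^\infty$ under $\mathbf{(A3)}$.
\end{proof}

By translation invariance, $\pa_jQ(g,h)=Q(\pa_jg,h)+Q(g,\pa_jh)$. Hence \eqref{L1b} also bounds derivatives of $Q(g,h)$.

\begin{lem}[Stability]\label{stab}
Let $f$ be a strong solution. Let $\tilde f\in L^\infty([0,T];Y)$ be a real function with $\pa_t\tilde f=Q(\tilde f,\tilde f)+E$, where $E\in L^1([0,T];L^1)$. Then for $t\le T$,
\[
\|f(t)-\tilde f(t)\|_{L^1}\le\exp\Big(C\int_0^T\|\tilde f\|_Ydt'\Big)\Big(\|f(0)-\tilde f(0)\|_{L^1}+\int_0^T\|E\|_{L^1}dt'\Big).
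\]
\end{lem}

\begin{proof}
The difference $u=f-\tilde f$ solves $\pa_tu=Q(f,u)+Q(u,\tilde f)-E$. As $f\ge0$,
\[
(Q^\vep(f,u),\sgn u)=\int_{\theta\ge\vep}Bf_*u\,(\sgn u'-\sgn u)\,d\sigma dv_*dv\le0 .
\]
Letting $\vep\to0$ and using \eqref{L1b}, we get $\frac d{dt}\|u\|_{L^1}\le C\|\tilde f\|_Y\|u\|_{L^1}+\|E\|_{L^1}$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Collisions between distant particles}
The next lemma requires no regularity of $b$.

\begin{lem}\label{smoothL}
Let $c>0$. On the set $\{|v-v_*|>c\}$, the derivatives of $Lh(v,v_*)$ of order at most $n$ are bounded by $C_{n,c}\|h\|_{W^{n+2,\infty}}$.
\end{lem}

\begin{proof}
We work in the variables $(v,z)$, so that derivatives in $v$ fall on $h$. Cover the directions of $z$ by finitely many cones. On each cone, parametrize the circle by $y=y_1(z)\cos\varphi+y_2(z)\sin\varphi$, with $y_1,y_2$ smooth and homogeneous of degree one. All derivatives of $y$ of positive order are bounded for $|z|>c$. We differentiate $A_\tau h-h$ either directly or in its second-order Taylor form, and obtain
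\[
|\pa_z^\alpha(A_\tau h-h)|\ls\min\{1,\tau^2|z|^2\}\,\|h\|_{W^{|\alpha|+2,\infty}} .
\]
Together with $|J-1|\ls\theta^2$, this bounds the derivatives of \eqref{rep1} by $|z|^{\ga+2s}\|h\|_{W^{n+2,\infty}}$. The claim follows since $\ga+2s<0$.
\end{proof}

We now estimate the rate at which collisions send particles into a given ball.

\begin{lem}\label{rate}
Let $v_0\in\R^3$, $0<\rho\le1$ and $\Lambda(v,v_*):=\int_{\Sp}B\,\mathbf 1_{v'\in\cB(v_0,\rho)}\,d\sigma$.
\begin{itemize}
\item[(i)] If $|v-v_0|\ge2\rho$, then $\Lambda\ls\rho^2|v-v_0|^{\ga-2}$.
\item[(ii)] Let $R\ge10$, and define the segments
\begin{equation}\label{seg}
\Sigma:=v_0+[R,2R]\,e_1,\qquad\Sigma_*:=v_0+[3R,4R]\,e_2 .
\end{equation}
If $\dist(v,\Sigma)\le\rho/4$ and $\dist(v_*,\Sigma_*)\le\rho/4$, then $\Lambda(v,v_*)\gs\rho^2R^{\ga-2}$ and $\Lambda(v_*,v)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $z=v-v_*$ and $d=|v-v_0|$. If $v'\in\cB(v_0,\rho)$, then \eqref{geo} gives $|z|\sin\frac\theta2\ge d/2$. Hence $|z|\ge d/2$ and $b\ls(|z|/d)^{2+2s}$. A sphere meets a ball of radius $\rho$ in a set of area $O(\rho^2)$, so these $\sigma$ have measure $O(\rho^2|z|^{-2})$. Thus $\Lambda\ls\rho^2|z|^{\ga+2s}d^{-2-2s}\ls\rho^2d^{\ga-2}$.

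(ii) If $a\in\Sigma$ and $a_*\in\Sigma_*$, the sphere with diameter $[a,a_*]$ contains $v_0$. Moving each endpoint by at most $\rho/4$ changes the centre and the radius by at most $\rho/4$ each. So the sphere with diameter $[v,v_*]$ passes within $\rho/2$ of $v_0$, and the $\sigma$ with $v'\in\cB(v_0,\rho)$ have measure $\gs\rho^2R^{-2}$. For these $\sigma$ we have $\tan\frac\theta2=|v'-v|/|v'-v_*|<1$, and hence $B\gs R^\ga$. If $v$ and $v_*$ are exchanged, this ratio exceeds $1$, so $B=0$.
\end{proof}

\subsection{Application: the remote source}\label{remote}
Fix $v_0\in\R^3$ and $0<r\le1$. Choose smooth functions $\chi,\psi$ with values in $[0,1]$ such that
\begin{gather*}
\chi=1\text{ on }\cB(v_0,r),\qquad\supp\chi\subset\cB(v_0,2r),\\
\psi=1\text{ on }\cB(v_0,r/4),\qquad\supp\psi\subset\cB(v_0,r/2).
\end{gather*}
For $|\xi|\ge1$, put $\phi_\xi(v):=\psi(v)e^{-i\xi\cdot(v-v_0)}$. Writing $h^o:=(1-\chi)h$, we define
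\[
S_\xi(g,h):=(Q(g^o,h^o),\phi_\xi)=\int_{\R^6\times\Sp}B\,g^o(v_*)h^o(v)\phi_\xi(v')\,d\sigma dv_*dv .
\]
The next lemma shows that, where $f$ is smooth, $S_\xi(f,f)$ is the only part of $Q(f,f)$ that can carry high frequencies.

\begin{lem}\label{source}
Let $n\in\N$. The following bounds hold with constants independent of $\xi$.
\begin{itemize}
\item[(i)] $|S_\xi(g,h)|\ls\|g\|_{L^1}\|h\|_{L^1_{\ga-2}}$.
\item[(ii)] For $h\in L^1$,
\[
|(Q(G,h^o),\phi_\xi)|+|(Q(h^o,G),\phi_\xi)|\ls|\xi|^{-n}\|h\|_{L^1}\sum_{|\alpha|\le n+2}\|\pa^\alpha G\|_{L^\infty_{n+3}} .
\]
\item[(iii)] If $f\in Y$ and $\|f\|_{L^1}+\|f\|_{W^{n+2,\infty}(\cB(v_0,2r))}\le A$, then
\[
|(Q(f,f),\phi_\xi)-S_\xi(f,f)|\le C_A|\xi|^{-n}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{rate}(i) with $\rho=r/2$.

For (ii), by integration by parts it suffices to bound $n$ derivatives of $Q(G,h^o)$ and $Q(h^o,G)$ on $\cB(v_0,r/2)$. This ball is at distance at least $r/2$ from $\supp h^o$. For $Q(h^o,G)$ we apply Lemma \ref{smoothL}. For $Q(G,h^o)$ we use \eqref{rep2} and parametrize the circle as in the proof of Lemma \ref{smoothL}. Each derivative in $v$ costs at most a factor $C\tau^{-1}$. The function $G$ is evaluated at the point $v+y/\tau$, and $\lr{v+y/\tau}\gs\tau^{-1}$. The weight therefore gains $\tau^{n+3}$. What remains is bounded by $\int_0^{\pi/2}\theta^{-1-2s-\ga}d\theta$, which is finite since $\ga+2s<0$.

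For (iii), put $G=\chi f$. Then
\[
Q(f,f)-Q(f^o,f^o)=Q(G,G)+Q(G,f^o)+Q(f^o,G).
\]
The first term is bounded in $W^{n,1}$ by \eqref{L1b}, and the other two are covered by (ii).
\end{proof}

\section{Proof of Theorem \ref{T1}: loss of smoothness}\label{S3}
Throughout this section
\[
0<\de<1/\fa,\qquad N:=R^\de,\qquad\nu:=\ka-2s\de>0 .
\]

\subsection{Persistence of fast wave packets}
We first show that a wave packet at distance $R$ with frequency $N$ is almost stationary for the linearized equation.

\begin{prop}\label{packet}
Let $F\in L^\infty([0,T];H^n_q)$ for all $n,q$, let $\eta\in C_c^\infty(\cB(0,1))$, and let $P>0$. For large $R$, consider
\[
g(v)=\eta(v-a)e^{i\zeta\cdot(v-a)},\qquad R/2\le|a|\le4R,\quad N\le|\zeta|\le3N .
\]
There is a function $h(t,v)$ with $h(0)=g$ such that, uniformly for $t\in[0,T]$,
\begin{gather}
\supp h\subset\{|v|\sim R\},\qquad\|h-g\|_{L^1}\ls R^{-\nu},\qquad\|h\|_{W^{n,1}}\ls N^n\quad(n\in\N),\label{p1}\\
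\|\pa_th-Q(F,h)-Q(h,F)\|_{L^1}\ls R^{-P}.\label{p2}
\end{gather}
The constants may depend on $F,T,\eta,P,\de$ and $n$.
\end{prop}

\begin{proof}
Let $F_R$ be a smooth truncation of $F$ that equals $F$ for $|v|\le R^{1/2}$ and vanishes for $|v|\ge2R^{1/2}$. Its derivatives are bounded in $L^1\cap L^\infty$ uniformly in $R$, and $\|F-F_R\|_Y$ decays faster than any power of $R$. Choose $j_0$ with $j_0\nu\ge P$ and set
\[
h^{(0)}:=g,\qquad h^{(j+1)}(t):=\int_0^tQ(F_R,h^{(j)})\,dt',\qquad h:=\sum_{j=0}^{j_0}h^{(j)} .
\]

\step{Step 1: Estimates of the iterates.}
By \eqref{geo}, $|v-v_*|/\sqrt2\le|v'-v_*|\le|v-v_*|$ whenever $B\ne0$. It follows by induction that $h^{(j)}$ is supported in $\{2^{-j-2}R\le|v|\le5R\}$ for $j\le j_0$ and large $R$. In particular, $W(v-v_*)\ls R^{-\ka}$ for $v\in\supp h^{(j)}$ and $v_*\in\supp F_R$.

Put $[u]_n:=\|e^{-i\zeta\cdot v}u\|_{W^{n,1}}$. Then $\|\nabla^2u\|_{L^1}\ls N^2[u]_2$. Moreover,
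\[
(\pa_l-i\zeta_l)Q(F_R,u)=Q(\pa_lF_R,u)+Q\big(F_R,(\pa_l-i\zeta_l)u\big).
\]
So \eqref{L1a} with $\lambda=N$ gives
\[
[Q(F_R,h^{(j)})]_n\ls R^{-\ka}N^{2s}[h^{(j)}]_{n+2}=R^{-\nu}[h^{(j)}]_{n+2}.
\]
Hence $[h^{(j)}]_n\ls R^{-j\nu}$ for all $n$. This proves \eqref{p1}, and it also gives
\[
\|\pa_th-Q(F_R,h)\|_{L^1}=\|Q(F_R,h^{(j_0)})\|_{L^1}\ls R^{-P}.
\]

\step{Step 2: The packet as a scatterer.}
We have $Q(h,F_R)(v)=\int h(v_*)LF_R(v,v_*)\,dv_*$. Let $|v_*|\sim R$. If $LF_R(v,v_*)\ne0$, then some point $v+\tau y$ with $0\le\tau\le1$ lies in $\supp F_R$. Since $|v+\tau y-v_*|=\sqrt{1+\tau^2}\,|v-v_*|$, this forces $|v-v_*|\sim R$, and hence $|v|\ls R$.

By Lemma \ref{smoothL}, all $v_*$-derivatives of $LF_R$ are therefore bounded near $\supp h$. Since $[h]_n\ls1$, we may integrate by parts $n$ times against $e^{i\zeta\cdot v_*}$. This gives $\|Q(h,F_R)\|_{L^1}\ls R^3N^{-n}$, which is $O(R^{-P})$ for large $n$.

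Finally, by \eqref{L1b}, replacing $F_R$ with $F$ changes $Q(F_R,h)+Q(h,F_R)$ by $O(\|F-F_R\|_YN^2)$ in $L^1$. This proves \eqref{p2}.
\end{proof}

\subsection{Interaction of two packets}
Let $v_0,r$ and $S_\xi$ be as in Subsection \ref{remote}. Fix a nonzero $\eta\in C_c^\infty(\cB(0,r/16))$ with $\eta\ge0$, and set
\begin{equation}\label{gj}
\begin{gathered}
a_1=v_0+Re_1,\quad a_2=v_0+3Re_2,\quad\zeta_1=3Ne_2,\quad\zeta_2=Ne_1,\quad\xi=\zeta_1+\zeta_2,\\
g_j(v)=\eta(v-a_j)e^{i\zeta_j\cdot(v-a_j)},\qquad j=1,2 .
\end{gathered}
\end{equation}

\begin{lem}\label{two}
Let $h_1,h_2$ be given by Proposition \ref{packet} for $g_1,g_2$. For large $R$ and all $t\le T$,
\[
\big|S_\xi(h_1,h_2)+S_\xi(h_2,h_1)\big|\gs R^{\ga-2}.
\]
\end{lem}

\begin{proof}
By \eqref{p1} and Lemma \ref{source}(i), replacing $h_j$ with $g_j$ produces an error $O(R^{\ga-2-\nu})$. In $S_\xi(g_1,g_2)$, the relevant collisions have $|v'-v|/|v'-v_*|$ close to $3$. Thus $\theta>\pi/2$, and this term vanishes.

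In $S_\xi(g_2,g_1)$, write $v=a_1+x$, $v_*=a_2+y$ and $v'=v_0+u$. The orthogonality relation in \eqref{geo} becomes
\[
R(y_1-u_1)+3R(x_2-u_2)+(x-u)\cdot(y-u)=0 .
\]
The phase of $g_2(v_*)g_1(v)\phi_\xi(v')$ is therefore
\[
\zeta_1\cdot(x-u)+\zeta_2\cdot(y-u)=-\frac NR\,(x-u)\cdot(y-u).
\]
It tends to zero uniformly, because $\de<1$. Hence the real part of the integrand is at least half of its modulus. Lemma \ref{rate}(ii) with $\rho=r/4$ now gives $\operatorname{Re}S_\xi(g_2,g_1)\gs R^{\ga-2}$.
\end{proof}

\subsection{The category argument}
\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{global}, the solutions with data in $\cU$ are uniformly bounded in $L^\infty([0,T];H^{10}_{48})$ for each $T$. By Lemma \ref{stab}, they depend continuously on the data in $C([0,T];L^1)$. By \eqref{L1b}, $\pa_tf$ is uniformly bounded in $W^{2,1}$. Applying \eqref{L1b} once more, we see that
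\begin{equation}\label{lip}
t\mapsto Q(f(t),f(t))\in L^1\ \text{ is Lipschitz on $[0,T]$, uniformly for }f_0\in\cU .
\end{equation}

\step{Step 1: Reduction.}
Let $\cB=\cB(v_0,2r)$ with $v_0$ and $r\le1$ rational, let $A\in\N$, and let $I\subset(0,\infty)$ be a nondegenerate compact interval with rational endpoints. Define
\[
G(f_0):=\{t\ge0:\|f(t)\|_{W^{K,\infty}(\cB)}\le A\},\qquad
\cE:=\big\{f_0\in\cU:|G(f_0)\cap I|\ge\tfrac{63}{64}|I|\big\}.
\]
A bound in $W^{K,\infty}(\cB)$ passes to $L^1$ limits. Hence each $G(f_0)$ is closed, and $\limsup_nG(f_0^n)\subset G(f_0)$ whenever $f_0^n\to f_0$. It follows that $\cE$ is closed.

Suppose that the conclusion of the theorem fails for $f_0$. Then $|G(f_0)|>0$ for some $\cB$ and $A$. By Lebesgue's density theorem, $f_0$ lies in one of the countably many sets $\cE$. By Baire's theorem, it therefore suffices to show that each $\cE$ has empty interior.

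Assume the contrary, and let $T=\max I$. The data with $F_0-\mu\in C_c^\infty$ and $\|F_0-\mu\|_{H^k_\ell}<\vep_0$ are dense in $\cU$, as one sees by multiplying $f_0-\mu$ by cutoff functions with values in $[0,1)$. Fix such an $F_0$ in the interior of $\cE$. Its solution $F$ belongs to $L^\infty([0,T];H^n_q)$ for all $n,q$.

Since $K/(2\fa)\ge2k/\fa+2\ell+5$ and $|\ga|<3$, we can choose $\de<1/\fa$ and $M$ such that
\begin{equation}\label{M}
M>\ell+k\de,\qquad \de K/2>2M+2+|\ga| .
\end{equation}
Put $m:=R^{-M}$.

\step{Step 2: Sixteen perturbations.}
Let $g_1,g_2$ be as in \eqref{gj}, and let $h_1,h_2$ be given by Proposition \ref{packet} with $P=M$. For $\omega\in\Omega:=\{1,i,-1,-i\}^2$, set
\[
\bar f_0:=F_0+m(|g_1|+|g_2|),\qquad h^\omega:=\operatorname{Re}(\omega_1h_1+\omega_2h_2),\qquad f_0^\omega:=\bar f_0+mh^\omega(0).
\]
These data are smooth and nonnegative. They differ from $F_0$ only where $|v|\sim R$, and by $O(mR^\ell N^k)=o(1)$ in $H^k_\ell$. So they belong to $\cE$ for large $R$. Denote their solutions by $\bar f$ and $f^\omega$.

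Lemma \ref{stab}, the embedding $L^1\subset H^{-2}$ and interpolation give, on $[0,T]$,
\begin{equation}\label{fbar}
\|\bar f-F\|_{L^1}\ls m,\qquad\|\bar f-F\|_Y\ls\|\bar f-F\|_{H^{-2}}^{1/2}\|\bar f-F\|_{H^{10}_4}^{1/2}\ls m^{1/2}.
\end{equation}
The function $\tilde f:=\bar f+mh^\omega$ is bounded in $Y$, because $\|h^\omega\|_Y\ls N^6$. It solves the equation up to the error
\begin{align*}
E={}&m\big[\pa_th^\omega-Q(F,h^\omega)-Q(h^\omega,F)\big]\\
&-m\big[Q(\bar f-F,h^\omega)+Q(h^\omega,\bar f-F)\big]-m^2Q(h^\omega,h^\omega).
\end{align*}
By \eqref{p1}, \eqref{p2}, \eqref{fbar} and \eqref{L1b},
\[
\|E\|_{L^1}\ls m^2+m^{3/2}N^2+m^2N^6\ls m^{3/2}R^2 .
\]
Lemma \ref{stab} then yields
\begin{equation}\label{exp}
f^\omega=\bar f+mh^\omega+u^\omega,\qquad\|u^\omega\|_{L^1}\ls m^{3/2}R^2\quad\text{on }[0,T].
\end{equation}

\step{Step 3: Lower bound for the remote source.}
Write $S^+_\xi(g,h):=S_\xi(g,h)+S_\xi(h,g)$. By \eqref{exp},
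\begin{align*}
S_\xi(f^\omega,f^\omega)={}&S_\xi(\bar f,\bar f)+mS^+_\xi(\bar f,h^\omega)+m^2S_\xi(h^\omega,h^\omega)\\
&+S^+_\xi(F,u^\omega)+S^+_\xi(\bar f-F+mh^\omega,u^\omega)+S_\xi(u^\omega,u^\omega).
\end{align*}
By Lemma \ref{source}(ii) applied to the Schwartz function $F^o$, the term $S^+_\xi(F,u^\omega)$ is $O(N^{-n})$ for every $n$. By Lemma \ref{source}(i), \eqref{fbar} and \eqref{exp}, the last two terms are $O(m^{5/2}R^2)$. As $M>70$, the whole second line is $o(m^2R^{\ga-2})$.

The first line is a linear combination of monomials $\omega_1^a\omega_2^b$ with $|a|+|b|\le2$. Multiplying by $\bar\omega_1\bar\omega_2$ and averaging over $\Omega$ removes all of them except $\omega_1\omega_2$. The coefficient of this monomial is $\frac14m^2S^+_\xi(h_1,h_2)$. By Lemma \ref{two},
\begin{equation}\label{lower}
\max_{\omega\in\Omega}|S_\xi(f^\omega(t),f^\omega(t))|\gs m^2R^{\ga-2}\qquad\text{for all }t\in[0,T].
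\end{equation}

\step{Step 4: Upper bound for the remote source.}
The set $G:=I\cap\bigcap_\omega G(f^\omega_0)$ has measure at least $\frac34|I|$. Put $\lambda:=N^{-K/2}$. For large $R$ we have $\lambda\le|I|/4$, so there is a time $t$ with $t\in G$ and $t+\lambda\in G$.

Let $y_\omega:=(f^\omega,\phi_\xi)$. At these two times, integration by parts gives $|y_\omega|\ls N^{-K}$. By \eqref{lip}, the derivative $y_\omega'=(Q(f^\omega,f^\omega),\phi_\xi)$ is uniformly Lipschitz. Hence
\[
|y'_\omega(t)|\ls\lambda^{-1}N^{-K}+\lambda\ls N^{-K/2}.
\]
Since $t\in G$, Lemma \ref{source}(iii) with $n=K-2$ gives
\[
|S_\xi(f^\omega(t),f^\omega(t))|\ls N^{-K/2}\qquad\text{for all }\omega\in\Omega .
\]
Together with \eqref{lower}, this says that $R^{-2M-2-|\ga|}\ls R^{-\de K/2}$ for all large $R$. This contradicts \eqref{M}, and the theorem is proved.
\end{proof}

\section{Proof of Theorem \ref{T2}: loss of local boundedness}\label{S4}
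In this section $s<1/2$ and $\ga>-2$. No stability theory is available for general weak solutions, so we rely on positivity.

\subsection{A lower bound for local masses}
For $a\in\R^3$ and $\rho>0$, put
\[
d_{a,\rho}(v):=(\rho^2+|v-a|^2)^{1/2},\qquad U_{a,\rho}(t):=\int_{\R^3}f(t,v)\,d_{a,\rho}(v)^{-\ka}\,dv .
\]

\begin{lem}\label{mass}
Let $f$ be a weak solution and $q>0$. Let $d=d_{a,\rho}$, and let $\phi$ be a positive multiple of $d^{-q}$. Then for almost every $t$,
\[
\frac d{dt}(f,\phi)\ge-C_q\,\rho^{-2s}U_{a,\rho}\,(f,\phi)+\frac12\int_{\mathcal O}ff_*\int_{\Sp}B\,(\phi'-\phi)^+\,d\sigma dvdv_*,
\]
where $\mathcal O:=\{(v,v_*):2|v-v_*|>\max(d(v),d(v_*))\}$.
\end{lem}

\begin{proof}
We may take $\phi=d^{-q}$. Put $z=v-v_*$ and $D=\max(d(v),d(v_*))$. The function $d$ is $1$-Lipschitz.

If $|z|\le D/2$, then $d\ge D/2$ on the ball with diameter $[v,v_*]$. By \eqref{Aphi} and $\ga+2>0$,
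\[
|\cA\phi|\ls|z|^{\ga+2}D^{-q-2}\ls D^{\ga-q}\le\rho^{-2s}\phi(v)\,d(v_*)^{-\ka}.
\]

If $|z|>D/2$, we use that the negative part of $\phi'-\phi$ is at most $\phi(v)\min\{1,q|v'-v|/d(v)\}$. Since $s<1/2$, we have $\int_0^{\pi/2}\beta(\theta)\min\{1,X\theta\}\,d\theta\ls X^{2s}$ for all $X>0$. Therefore
\[
\int_{\Sp}B\,(\phi'-\phi)^-d\sigma\ls\phi(v)\,|z|^{-\ka}d(v)^{-2s}\ls\rho^{-2s}\phi(v)\,d(v_*)^{-\ka}.
\]
The same bound holds for $(\phi'_*-\phi_*)^-$ with $v$ and $v_*$ exchanged. We insert these estimates in \eqref{weak} and discard the term $(\phi'_*-\phi_*)^+$.
\end{proof}

\subsection{Thin beams and concentration}
A beam concentrated near a point could be widened by its own collisions. We therefore spread each beam along a segment. By Lemma \ref{rate}(ii), this does not weaken the source at the target.

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{cond}, we can choose $0<\de<\de'<\ka/2s$ such that
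\begin{equation}\label{delta}
\de\Big(1-2s-\frac3p\Big)>2\ell+2+|\ga| .
\end{equation}

\step{Step 1: The initial datum.}
Let $(v_j)_{j\ge1}$ be a sequence with $|v_j|\le j$ in which every rational point of $\R^3$ occurs infinitely often. With $R_0$ large, put
\[
R_j:=20^jR_0,\qquad w_j:=R_j^{-\de'},\qquad\rho_j:=R_j^{-\de},\qquad m_j:=R_j^{-\ell}(\log R_j)^{-2}.
\]
Let $\Sigma_j$ and $\Sigma_{*j}$ be the segments \eqref{seg} with $v_0=v_j$ and $R=R_j$. Let $\pi_j$ be a smooth function with values in $[0,1]$ that equals $1$ within distance $w_j$ of $\Sigma_j\cup\Sigma_{*j}$ and vanishes beyond distance $2w_j$. Set
\[
f_0:=\mu+\sum_{j\ge1}\frac{m_j}{R_jw_j^2}\,\pi_j .
\]
The supports of the $\pi_j$ lie in disjoint annuli that tend to infinity, so $f_0\in C^\infty$. Also $\|f_0-\mu\|_{L^1_\ell}\ls\sum_j(\log R_j)^{-2}$, which is at most $\vep$ if $R_0$ is large. The entropy is finite because $f_0\in L^1_2$ and $f_0\ls\lr v^{2\de'}$.

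Let $f$ be a weak solution. Suppose that $f(t_0)\in L^p(\cB)$ for some $t_0>0$ and some ball $\cB$. Fix a rational point $v_0\in\cB$. From now on we consider only large indices $j$ with $v_j=v_0$, and we drop the subscript $j$. Constants may depend on $t_0$, $v_0$, $\cB$, the mass and $\|f(t_0)\|_{L^p(\cB)}$, but not on $j$.

\step{Step 2: The beams survive.}
Let $\mathcal T$ and $\mathcal T_*$ be the sets of points within distance $\rho/4$ of $\Sigma$ and $\Sigma_*$. We claim that
\begin{equation}\label{survive}
\int_{\mathcal T}f(t)\,dv\gs m,\qquad\int_{\mathcal T_*}f(t)\,dv\gs m\qquad\text{for all }t\in[0,t_0].
\end{equation}
We treat $\mathcal T$; the proof for $\mathcal T_*$ is identical. Choose $q$ with $(q-1)(\de'-\de)>\ell+1$. For $a\in\Sigma$, put $\phi_a:=(w/d_{a,w})^q$. By construction, $(f_0,\phi_a)\gs mw/R$. Lemma \ref{mass} gives
\[
(f(t),\phi_a)\gs\frac{mw}R\,e^{-X(a)},\qquad X(a):=C_qw^{-2s}\int_0^{t_0}U_{a,w}(t')\,dt' .
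\]
Since $\ka<1$, we have $\int_\Sigma|v-a|^{-\ka}da\ls R^{1-\ka}$ for every $v$. Conservation of mass then shows that the mean of $X$ over $\Sigma$ is $O(R^{2s\de'-\ka})$, which tends to zero. By Jensen's inequality, $\int_\Sigma(f(t),\phi_a)\,da\gs mw$.

On the other hand, $\int_\Sigma\phi_a(v)\,da\ls w\,\lr{\dist(v,\Sigma)/w}^{1-q}$. Therefore
\[
m\ls\int_{\mathcal T}f(t)\,dv+(w/\rho)^{q-1}.
\]
The last term is $O(R^{-\ell-1})=o(m)$, which proves \eqref{survive}.

\step{Step 3: The escape rate near $v_0$ before time $t_0$.}
Let $U:=U_{v_0,\rho}>0$. Since $f(t_0)\in L^p(\cB)\cap L^1$ with $p>3$ and $\ka<1$, H\"older's inequality gives $U(t_0)\ls1$. Lemma \ref{mass} with $\phi=d_{v_0,\rho}^{-\ka}$ gives $U'\ge-C\rho^{-2s}U^2$, that is, $(1/U)'\le C\rho^{-2s}$. Hence
\[
\frac1{U(t)}\ge\frac1{U(t_0)}-C\rho^{-2s}(t_0-t)\qquad\text{for }0\le t\le t_0 .
\]
So there is $c>0$, independent of $j$, such that
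\begin{equation}\label{U}
U(t)\ls1\qquad\text{for }t\in I_\rho:=[t_0-c\rho^{2s},t_0].
\end{equation}
For large $j$ we have $I_\rho\subset[0,t_0]$.

\step{Step 4: Concentration at $v_0$.}
Let $\phi:=(\rho/d_{v_0,\rho})^4$ and $y(t):=(f(t),\phi)$. We have $\phi\ge1/4$ on $\cB(v_0,\rho)$ and $\phi\le1/8$ on $\mathcal T$. Moreover, $\mathcal T\times\mathcal T_*$ is contained in the set $\mathcal O$ of Lemma \ref{mass}. Combining that lemma with Lemma \ref{rate}(ii), \eqref{survive} and \eqref{U}, we obtain
\[
y'\ge-C\rho^{-2s}y+c'm^2\rho^2R^{\ga-2}\qquad\text{on }I_\rho,
\]
with $c'>0$ independent of $j$. As $y\ge0$, integration gives $y(t_0)\gs m^2\rho^{2+2s}R^{\ga-2}$.

H\"older's inequality on $\cB$, together with the bound $\phi\ls\rho^4$ outside $\cB$, gives $y(t_0)\ls\rho^{3-3/p}$. Thus
\[
R^{-2\ell-2-|\ga|}(\log R)^{-4}\ls R^{-\de(1-2s-3/p)}
\]
for infinitely many $j$. This contradicts \eqref{delta} and completes the proof.
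\end{proof}

\begin{rmk}\label{apriori}
Take $v_0=0$ and keep a single term in the sum defining $f_0$. The resulting data are Schwartz functions, with mass, energy and entropy bounded independently of $R$. Steps 2--4 show that $\|f(1)\|_{L^p(\cB(0,1))}\to\infty$ as $R\to\infty$. Under \eqref{cond}, these three quantities therefore give no local $L^p$ estimate, even for rapidly decaying data.
\end{rmk}

\section{Appendix: global strong solutions}
We use two known results. The first is \cite[Theorem 1.1]{CHJ}, restricted to data that do not depend on $x$.

\begin{lem}\label{CHJ}
There is $\vep_1>0$ with the following property. Let $f_0\ge0$ have the same mass, momentum and energy as $\mu$, and let $\|f_0-\mu\|_{L^2_{48}}<\vep_1$. Then \eqref{B} has a global nonnegative solution with $\sup_t\|f(t)-\mu\|_{L^2_{48}}\ls\vep_1$. If in addition $f_0\in L^2_q$ with $q\ge48$, then $f-\mu\in L^\infty([0,\infty);L^2_q)\cap L^2([0,\infty);H^s_{q+\ga/2})$.
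\end{lem}

The second collects consequences of the bounds in \cite{He} and \cite[Lemmas 7.7, 7.8 and 7.16]{HJ}.

\begin{lem}\label{bounds}
If $g\ge0$, $\|g\|_{L^1}\ge1/2$ and $\|g\|_{L^2_5}\le A$, then
\[
(Q(g,h),h)\le-c_A\|h\|^2_{H^s_{\ga/2}}+C_A\|h\|_{L^2}^2 .
\]
Moreover, there is $\varrho\in[0,s)$ such that, for all $g,h,u$ and $q\ge14$,
\begin{align*}
|(Q(g,h),u)|&\ls\|g\|_{L^2_5}\|h\|_{H^s_{\ga/2+2s}}\|u\|_{H^s_{\ga/2}},\\
|(\lr v^qQ(g,h)-Q(g,\lr v^qh),\lr v^qu)|&\ls\big(\|g\|_{L^2_{14}}\|h\|_{H^s_{q+\ga/2}}+\|h\|_{L^2_{14}}\|g\|_{H^s_{q+\ga/2}}\big)\|u\|_{H^\varrho_{q+\ga/2}} .
\end{align*}
\end{lem}

\begin{proof}[Proof of Proposition \ref{global}]
The equation is invariant under translations and dilations in $v$ and under multiplication by constants, up to a rescaling of time. If $\vep_0$ is small, such a transformation close to the identity reduces $f_0$ to the setting of Lemma \ref{CHJ}. We obtain a global solution that is uniformly bounded in $L^2_{48}$ and has mass at least $1/2$.

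Put $E_{n,q}:=\|f\|^2_{H^n_q}$ and $D_{n,q}:=\|f\|^2_{H^{n+s}_{q+\ga/2}}$. We bound $\sup_{[0,T]}E_{n,q}+\int_0^TD_{n,q}\,dt$ by induction on $n$, using the interpolation inequality
\begin{equation}\label{interp}
\|u\|_{H^\varrho_{q+\ga/2}}\le\vep\|u\|_{H^s_{q+\ga/2}}+C_\vep\|u\|_{L^2_q}.
\end{equation}
For $n=0$, Lemma \ref{bounds} and \eqref{interp} give $\frac d{dt}E_{0,q}+cD_{0,q}\le CE_{0,q}$.

For $n\ge1$, let $u=\pa^\alpha f$ with $|\alpha|=n$. We pair the equation for $u$ with $\lr v^{2q}u$ and apply Lemma \ref{bounds} to each term of the Leibniz expansion. Write $\mathsf D:=\|u\|_{H^s_{q+\ga/2}}$. The term $Q(f,u)$ gives the dissipation, and together with $Q(u,f)$ it contributes at most
\[
-c\mathsf D^2+C\|u\|^2_{L^2_q}+C\mathsf D\|u\|_{H^\varrho_{q+\ga/2}}+C\mathsf D\|u\|_{L^2_q}D_{0,q+2}^{1/2}.
\]
The remaining terms contribute at most $C\mathsf D(E_{n-1,q+2}D_{n-1,q+2})^{1/2}$. By \eqref{interp} and Young's inequality,
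\[
\frac d{dt}\|u\|_{L^2_q}^2+c\mathsf D^2\le C(1+D_{n-1,q+2})\big(\|u\|^2_{L^2_q}+E_{n-1,q+2}\big).
\]
The computation is justified by replacing the last derivative in $\pa^\alpha$ with a difference quotient, which obeys the same Leibniz rule up to a translation. Gronwall's lemma closes the induction, at the cost of two weights per derivative. In particular $f\in L^\infty_{loc}([0,\infty);H^{10}_{48})$, so $f$ is a strong solution.
\end{proof}

\end{document}
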